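\documentclass[aps,prd,onecolumn,groupedaddress]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Rt}{{\tilde R}}
\newcommand{\Li}{{\rm Li}}

\begin{document}

\title{Casimir force between two spheres beyond the proximity force approximation:\\ the classical term of the plasma model in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deviations of the thermal Casimir force between two metallic spheres from the proximity force approximation (PFA) were computed numerically in [G. Bimonte, arXiv:1804.07182], for the Drude and plasma models with grounded or isolated conductors. The zero-frequency term of the Drude model has since been found exactly. Its plasma counterpart, for which the derivative expansion fails, has remained a numerical problem. We derive its correction to the PFA in closed form, for the force and all its derivatives, with a proof that the remainder vanishes for large radii. The ratio of the radii and the ratios of the two plasma lengths to the separation are arbitrary. The correction grows logarithmically with the radii, and the logarithmic term depends on the materials only through the sum of the separation and the plasma lengths. For perfect conductors we obtain the exact coefficient of the subleading logarithm in the free energy, which contains a series of Bessel functions missed by the saddle-point method.
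\end{abstract}

\maketitle

\section{Introduction}

Casimir experiments are usually performed with a sphere and a plate, or with two spheres \cite{garrett}, at a separation $a$ much smaller than the radii $R$. Their analysis starts from the proximity force approximation (PFA) \cite{derjaguin}, which is the leading term of the exact scattering formula \cite{sca1,sca2} for large radii \cite{spreng}. The first correction to the PFA depends on how the metal is described at zero frequency. A Drude metal is transparent to static magnetic fields, whereas the plasma model screens them over the plasma length $\lambda=c/\omega_p$, which is about 22 nm for gold.

For the positive Matsubara frequencies, the correction is supplied by the derivative expansion (DE) \cite{fosco1,bimonte1,bimonte2}. The zero-frequency, or classical, term is harder, because the DE does not exist for the transverse electric (TE) modes of the plasma model \cite{fosco4}. This term was computed numerically by Hartmann, Ingold and Maia Neto for a sphere and a plate \cite{hartmann}, and by Bimonte for two spheres \cite{source}. The latter work considered four models, Drude or plasma and grounded or isolated. It found relative deviations from the PFA of order $a/R$ in all four, with the larger coefficients for the plasma model.

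The transverse magnetic (TM) part of the classical term is now known exactly: Schoger and Ingold \cite{schoger} solved the problem of two isolated spheres of any radii, completing Refs.~\cite{bimonteemig,foscogr}. For the TE part, the analytic results known to us concern ideal mirrors. For a perfectly conducting sphere and plate, Bimonte found a $\ln^2(a/R)$ term in the free energy \cite{bimonteHT}, and Henning {\it et al.} computed the next term, proportional to $\ln(a/R)$, by a saddle-point expansion \cite{henning}. Recently Fosco and Mazzitelli \cite{foscozero} constructed, for a Neumann scalar field, the effective action of the massless gap mode that causes the DE to fail. For the plasma model an analytic correction to the PFA is available at zero temperature \cite{teo}, but we know of none for the classical term, in either geometry.

Here we obtain this correction for two spheres with arbitrary radii and plasma lengths. We make no expansion in $\lambda/a$, and we bound the remainder. The classical deviations from the PFA in all four models of Ref.~\cite{source} are thereby reduced to explicit formulas. These show that in the plasma model the relative deviation is of order $(a/R)\ln(R/a)$ at every value of $\lambda/a$. For $\lambda=0$ they extend the results of Refs.~\cite{bimonteHT,henning} to two spheres and slightly correct the coefficient of $\ln(a/R)$.

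In Sec.~II we fix the notation and recall the TM contribution. In Sec.~III we state the result for the TE contribution, and write the scattering formula as an average over Brownian loops. Section~IV contains the proof. In Sec.~V we work out the deviations from the PFA and compare them with published numerical values. Section~VI gives our conclusions.

\section{Classical Casimir interaction of two spheres}

The spheres have radii $R_1,R_2$ and plasma lengths $\lambda_1,\lambda_2$. The gap between them is $a$, and the distance between their centers is $L=R_1+R_2+a$. We set
\be
\Rt=\frac{R_1R_2}{R_1+R_2}\;,\qquad x=\frac{a}{\Rt}\;,\qquad p_i=\frac{\Rt}{R_i}\;,\qquad u=p_1p_2\;,
\ee
so that $p_1+p_2=1$. The classical free energy is written as ${\cal F}_{n=0}=-k_BT(\Phi^{\rm TM}+\Phi^{\rm TE})$, and the force is $F_{n=0}=-\partial_a{\cal F}_{n=0}$. Derivatives with respect to $a$ are taken at fixed radii and plasma lengths.

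In the Drude model $\Phi^{\rm TE}=0$. In the plasma model the scattering formula \cite{source}, expanded in the number $j$ of round trips, reads
\be
\Phi^{\rm TE}=\sum_{j\ge1}\frac{Z_j}{2j}\;,\qquad Z_j=\sum_{m=-\infty}^{\infty}{\rm Tr}\left(A^{(2)}A^{(1)}\right)^j\;,\label{scat}
\ee
where, for $l,l'\ge|m|$,
\be
A^{(i)}_{l,l'}=\frac{(l+l')!}{(l+m)!\,(l'-m)!}\left(\frac{R_i}{L}\right)^{2l'+1}r^{(i)}_{l'}\;,\qquad
r^{(i)}_l=\frac{l}{l+1}\,\frac{I_{l+3/2}(R_i/\lambda_i)}{I_{l-1/2}(R_i/\lambda_i)}\;.\label{Amat}
\ee
A perfect conductor (PC) corresponds to $\lambda_i=0$, that is to $r_l=l/(l+1)$.

The TM term is the same for the Drude and plasma models. For grounded spheres it follows from Eq.~(\ref{scat}) on setting $r_l=1$ for all $l\ge0$, which gives the Dirichlet traces \cite{bimonteemig,schoger}
\be
Z_j^{\rm D}(a)=\frac{\cosh j\varpi}{2\sinh^2 j\varpi}\;,\qquad \cosh\varpi=1+x+\frac{ux^2}{2}\;.\label{ZD}
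\ee
For isolated spheres one subtracts from $\Phi^{\rm TM}$ half the logarithm of the determinant of the dimensionless capacitance matrix \cite{foscogr,schoger}. Let $\iota=0$ for grounded spheres and $\iota=1$ for isolated ones. The known small-distance expansion \cite{bimonteemig,schoger}, which can be differentiated term by term, is
\be
\Phi^{\rm TM}=\frac{\zeta(3)}{8x}-\frac{\ln x}{48}-\frac{\iota}{2}\ln{\cal L}+{\rm const}+O(x)\;,\qquad
{\cal L}=\frac12\ln\frac2x+\gamma+\frac{g_1g_2}{g_1+g_2}\;.\label{TM}
\ee
Here $\gamma$ is Euler's constant and $g_i=-\gamma-\psi(p_i)$, with $\psi$ the digamma function. The last term of ${\cal L}$ is $\ln2$ for equal spheres, and zero for a sphere and a plate.

\section{The zero-frequency TE contribution}

\subsection{The small-distance formula}

Define the effective separation
\be
b=a+\lambda_1+\lambda_2\;,
\ee
and the following functions of a wave number $k>0$:
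\begin{align}
w_i&=2\,{\rm arcsinh}(\lambda_ik)\;, & W&=2ak+w_1+w_2\;,\nonumber\\
v_i&=\frac{w_i'}{2}+\frac{kw_i''}{4}=\frac{\lambda_i\,(2+\lambda_i^2k^2)}{2\,(1+\lambda_i^2k^2)^{3/2}}\;, & V&=p_1^2v_1+p_2^2v_2\;,\nonumber\\
\Gamma&=(kW')'=2a+\sum_{i=1,2}\frac{2\lambda_i}{(1+\lambda_i^2k^2)^{3/2}}\;.\label{defs}
\end{align}
The quantity $e^{-W}$ is the round-trip factor of two parallel plates. Let
\be
\Phi_{\rm as}=\frac{\Rt}{4}\int_0^\infty dk\,\Li_2(e^{-W})-\frac1{16}\ln^2\frac{2b}{\Rt}+c_1\ln\frac{2b}{\Rt}+\Psi\;.\label{main}
\ee
The first term is the PFA. The constant $c_1$ is
\be
c_1=\frac7{48}-\frac1{2\pi}\sum_{n\ge1}\frac{K_1(2\pi n)}{n}\simeq0.14568\;,\label{c1}
\ee
and $\Psi$, which depends only on $\lambda_i/a$ and $p_i$, is
\be
\Psi=\int_0^\infty dk\left\{\frac{1}{4k}\ln\frac{1-e^{-W}}{1-e^{-2bk}}
-\frac1{48}\left[\frac{\Gamma}{e^W-1}-\frac{2b}{e^{2bk}-1}\right]
+\left[\frac{1-3u}{48}\,\Gamma-\frac V4\right]\Li_2(e^{-W})\right\}.\label{Psi}
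\ee

Our main result is the following. {\it Fix $\Lambda>0$ and an integer $p\ge1$. There is a constant $C$ such that, for all sufficiently small $x$, all ratios $R_1/R_2$ and all $0\le\lambda_i\le\Lambda a$,}
\be
\left|a^p\,\partial_a^p\left(\Phi^{\rm TE}-\Phi_{\rm as}\right)\right|\le C\,x^{1/8}\;.\label{bound}
\ee
The cases $p=1$ and $p=2$ give the force and its gradient. Since the bound is uniform in $R_1/R_2$, it covers the sphere-plate limit as well.

In what follows, the positive constants $C$ and $c$, and those implied by the symbol $O$, depend only on $\Lambda$ and on the order of the derivative or moment being estimated.

\subsection{Round trips as Brownian loops}

Number the $2j$ reflections cyclically by $\alpha=1,\dots,2j$. A subscript $\alpha$ on a property of a sphere refers to sphere 1 for odd $\alpha$, and to sphere 2 for even $\alpha$. We use the Gaussian representation of Refs.~\cite{schoger,universal}:
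\be
Z_j=\int\prod_{\alpha=1}^{2j}\left[\frac{R_\alpha\,d^2q_\alpha}{\pi}\,e^{-Lq_\alpha^2}\sum_{l\ge0}r_l^{(\alpha)}\frac{(2R_\alpha\,q_\alpha\cdot q_{\alpha+1})^{2l}}{(2l)!}\right].\label{gauss}
\ee
To verify it, regard the vectors $q_\alpha$ as complex numbers and expand
\[
\frac{(2q\cdot q')^{2l}}{(2l)!}=\sum_{|m|\le l}\frac{(q\bar q')^{l+m}(\bar qq')^{l-m}}{(l+m)!\,(l-m)!}\;.
\]
The angular integrations force all the $m$ to be equal. The integral over $d^2q_{\alpha+1}/\pi$ then gives $(l_\alpha+l_{\alpha+1})!/L^{l_\alpha+l_{\alpha+1}+1}$, and Eqs.~(\ref{scat}) and (\ref{Amat}) are recovered.

We write the sum over $l$ in Eq.~(\ref{gauss}) as $\cosh(2R_\alpha k_\alpha)\,h_\alpha(k_\alpha)$, where $k_\alpha=q_\alpha\cdot q_{\alpha+1}$ and
\be
h_i(k)=\frac{1}{\cosh 2R_ik}\sum_{l\ge0}r_l^{(i)}\frac{(2R_ik)^{2l}}{(2l)!}\;.\label{hdef}
\ee
The function $h_i$ is even, and $0\le h_i\le1$ because $0\le r_l\le1$. Now split each hyperbolic cosine into two exponentials. The substitutions $q_\alpha\to-q_\alpha$ make all signs in the exponent positive, except possibly the last. Half of the $2^{2j}$ terms thus become a periodic chain, $q_{2j+1}=q_1$, and the other half an antiperiodic chain, $q_{2j+1}=-q_1$. In both cases the exponent is
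\[
-aG-\sum_\alpha R_\alpha(q_{\alpha+1}-q_\alpha)^2\;,\qquad G=\sum_\alpha q_\alpha^2\;.
\]

The factor $(R_\alpha/\pi)\exp[-R_\alpha(q_{\alpha+1}-q_\alpha)^2]$ is the transition density of a planar Brownian motion over the time $\tau_\alpha=1/(2R_\alpha)$. We call this time interval the link $\alpha$. One round trip lasts $\tau=\tau_1+\tau_2=1/(2\Rt)$, and the whole chain lasts $t=j\tau$.

Let $\langle\cdots\rangle$ denote the integral over Brownian paths $q(s)$, $0\le s\le t$, that run from $q_1$ to $\pm q_1$. The measure is the unnormalized Wiener measure, integrated over $q_1$ and averaged over the two signs. We have obtained the exact formula
\be
D_j\equiv-\partial_aZ_j=\langle X\rangle\;,\qquad X=G\,e^{-aG}\prod_\alpha h_\alpha(k_\alpha)\;.\label{Dj}
\ee

Two simple bounds will be needed. The composition law of the transition densities gives, for any $s$ and any function $f\ge0$,
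\be
\langle f(q(s))\rangle\le\frac1{2\pi t}\int d^2q\,f(q)\;.\label{marg}
\ee
Also, since $h_\alpha\le1$ and $(aG)^pe^{-aG/2}$ is bounded,
\be
|a^p\partial_a^pZ_j|\le C\,Z_j^{\rm D}(a/2)\;.\label{apriori}
\ee

\subsection{The reflection factor of a large sphere}

We drop the index of the sphere and show that, uniformly in $k>0$, $R$ and $\lambda$,
\be
h(k)=\exp\left[-w(k)-\frac1R\left(\frac1k+v(k)\right)\right]+O\!\left(\frac1{R^2k^2}\right).\label{hexp}
\ee
Both $h$ and the exponential lie in $[0,1]$, so we may assume $N\equiv Rk\ge1$.

We first need a uniform estimate of $r_l$ for $l\ge1$. Put $\nu=l+1/2$, $z=R/\lambda$, $\omega=\sqrt{\nu^2+z^2}$ and $g=zI_\nu'(z)/I_\nu(z)$. Then $g\ge\nu$, and
\[
\frac{I_{\nu+1}}{I_{\nu-1}}=\frac{g-\nu}{g+\nu}\;,\qquad z\partial_zg+g^2=\omega^2\;.
\]
Let $g_0=\omega-z^2/(2\omega^2)$ and ${\cal D}=z\partial_z+g+g_0$. Using $\nu\ge3/2$, one finds
\[
|{\cal D}(g-g_0)|=\frac{z^2|\nu^2-z^2/4|}{\omega^4}\le\frac{z^2}{\omega^2}\;,\qquad
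{\cal D}\,\frac{z^2}{\omega^3}\ge\left(\omega+\nu-\frac32\right)\frac{z^2}{\omega^3}\ge\frac{z^2}{\omega^2}\;.
\]
The functions $g-g_0$ and $z^2/\omega^3$ vanish at $z=0$, and $g+g_0>0$. Integration therefore gives $|g-g_0|\le z^2/\omega^3$. Since $z^2=(\omega-\nu)(\omega+\nu)$, it follows that
\[
\frac{I_{\nu+1}}{I_{\nu-1}}=\frac{\omega-\nu}{\omega+\nu}\left[1-\frac{\nu}{\omega^2}+O(\omega^{-2})\right].
\]
The prefactor equals $\phi(\nu/z)$, where $\phi(y)=e^{-2\,{\rm arcsinh}\,y}$. Hence
\be
r_l=\phi(l/z)-\frac{\phi_1(l/z)}{l}+O(l^{-2})\;,\qquad \phi_1=\left(1+\frac{y^2}{1+y^2}\right)\phi-\frac{y\phi'}2\;.\label{rl}
\ee
This also holds for $z=\infty$. All the functions $y^p\phi^{(p)}$ and $y^p\phi_1^{(p)}$ are bounded. The $p$-th derivatives with respect to $l$ of the first two terms of Eq.~(\ref{rl}) are therefore $O(l^{-p})$ and $O(l^{-p-1})$, uniformly in $z$.

By Eq.~(\ref{hdef}), $h$ is the average of $r_l$ over a probability distribution with generating function $\overline{e^{yl}}=\cosh(2Ne^{y/2})/\cosh2N$. Up to exponentially small terms, its mean is $N$ and its variance is $N/2$. Its third and fourth central moments are $O(N)$ and $O(N^2)$, and the region $l<N/2$ has exponentially small weight. A Taylor expansion about $l=N$, with remainder of fourth order, gives
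\[
h=\phi-\frac{\phi_1-y^2\phi''/4}{N}+O(N^{-2})\;,\qquad y=\lambda k\;.
\]
Now $\phi=e^{-w}$, $y\phi'=-kw'\phi$ and $y^2\phi''=k^2(w'^2-w'')\phi$. Moreover $k^2w'^2/4=y^2/(1+y^2)$. Thus $\phi_1-y^2\phi''/4=(1+kv)\phi$. Since $0\le kv\le1$, exponentiating the correction costs $O(N^{-2})$, which proves Eq.~(\ref{hexp}).

We shall also use the elementary bounds
\be
0\le2\lambda k-w\le\frac{\lambda^3k^3}3\;,\qquad 0\le v\le\lambda\;,\qquad |k^pw^{(p)}|\le C\lambda k\;,\qquad \left|k^p\partial_k^p\left(\frac1k+v\right)\right|\le\frac Ck\;.\label{elem}
\ee

\section{The sum over round trips}

After differentiating with respect to $a$, we choose units in which $b=1$. Then $\lambda_i\le1$ and $(1+2\Lambda)^{-1}\le a\le1$. We define
\be
\mu=\sqrt{2b/\Rt}\;,\qquad \theta=j\mu\;.
\ee
Thus $\mu^2$ is of order $x$, and $\tau=\mu^2/4$, $jt=\theta^2/4$.

The weight $e^{-aG}$ confines a loop to distances of order $j^{-1/2}$ from the origin, while the size of the loop is $\sqrt t$. For $\theta\ll1$ a typical loop is therefore small compared with its distance from the origin, and one can expand about its centroid. For $j\gg1$ one can instead pass to a continuum limit. The two regimes overlap, and we treat them in turn.

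\subsection{Short loops}

We show that for $\theta\le1/2$
\be
D_j=P_j+O(\theta^2|\ln\theta|)\;,\label{short}
\ee
where
\be
P_j=-\frac1{2j}\int_0^\infty dk\;\partial_a\!\left[e^{-jW}(\Rt-Y_j)\right],\qquad
Y_j=\frac{j^2-1+3u}{12}\,\Gamma+\frac jk+V\;.\label{Pj}
\ee

The antiperiodic paths have total weight $1/8$, and on them the mean of $q_\alpha^2$ is $O(t)$. Since $X\le G$, they contribute $O(jt)=O(\theta^2)$.

For periodic paths we write $q_\alpha=Q+\xi_\alpha$, with $\sum_\alpha\xi_\alpha=0$, and set $k=Q^2$. By translation invariance of the Wiener measure, their contribution is
\be
\frac1{4t}\int_0^\infty dk\;{\mathbb E}[X]\;.\label{per}
\ee
Here ${\mathbb E}$ is the average over $\xi$, which is a Brownian bridge with its centroid removed. Its distribution is a centered isotropic Gaussian, independent of $Q$. The quantity $M=\max_\alpha|\xi_\alpha|$ satisfies ${\mathbb E}[M^p]\le Ct^{p/2}$, and $2jk\le G\le2j(k+M^2)$.

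The region $k<t$ contributes $O(jt)$ to Eq.~(\ref{per}), because $X\le G$. It also contributes $O(jt)$ to $P_j$, because $Y_j/\Rt=O(jt+t/k)$ and $\partial_aY_j/\Rt=O(jt)$.

Now let $k>t$, and put $\epsilon=M/\sqrt k$. Suppose first that $\epsilon\le1/4$, so that $k/3\le k_\alpha\le2k$. All the factors $h_\alpha$, and the exponentials that approximate them in Eq.~(\ref{hexp}), lie in $[0,1]$. Their errors therefore add, and
\[
X=Ge^{-S}+O\!\left(\frac{t^2}{k^2}\,jk\,e^{-2ajk}\right),\qquad
S=aG+\sum_\alpha\left[w_\alpha(k_\alpha)+2\tau_\alpha\left(\frac1{k_\alpha}+v_\alpha(k_\alpha)\right)\right].
\]
Replace $\xi$ by $y\xi$, with $|y|\le1$. By Eq.~(\ref{elem}), for $1\le p\le4$,
\[
|\partial_y^pS|\le C(1+jk)\,\epsilon^p\;,\qquad |\partial_y^pG|\le Cjk\,\epsilon^p\;.
\]
Since $S\ge2ajk$, it follows that $|\partial_y^p(Ge^{-S})|\le C\epsilon^pjk\,e^{-ajk}$.

We expand $Ge^{-S}$ in $y$, with remainder of fourth order. The odd terms average to zero by the symmetry $\xi\to-\xi$, which preserves $\epsilon$. For $\epsilon>1/4$, on the other hand, $X$ and the Taylor terms of order zero and two are each bounded by $C\epsilon^4jk\,e^{-ajk}$. Consequently ${\mathbb E}[X]$ equals the unrestricted average of these two Taylor terms, up to
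\be
O\!\left(\frac{t^2}{k^2}\,jk\,e^{-ajk}\right).\label{err}
\ee

It remains to compute this average. Note that $Ge^{-S}=-\partial_ae^{-S}$. The term of $S$ linear in $\xi$ vanishes, because the sum of $\xi_\alpha+\xi_{\alpha+1}$ over the links of either sphere is zero. The term of order zero is
\be
S_0=jW+\frac{j}{\Rt k}+2j\sum_i\tau_iv_i\;.\label{S0}
\ee
For the quadratic term, recall that the increment of a Brownian bridge over a time $s$ has variance $s(1-s/t)$ per component. Put $d_i=\tau_i(1-\tau_i/t)$, and define $\sigma^2$ by ${\mathbb E}\sum_\alpha\xi_\alpha^2=4j\sigma^2$. From $\sum_\alpha\xi_\alpha^2=(4j)^{-1}\sum_{\alpha,\alpha'}(q_\alpha-q_{\alpha'})^2$ we get, for either value of $i$,
\[
\sigma^2=\frac{\tau}{4j}\sum_{n=0}^{j-1}\left[n\left(1-\frac nj\right)+(n+p_i)\left(1-\frac{n+p_i}j\right)\right]=\frac{j^2-1+3u}{24\,j\Rt}\;.
\]
The sums over the links of sphere $i$ are
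\[
\sum{\mathbb E}[\xi_\alpha\cdot\xi_{\alpha+1}]=j(2\sigma^2-d_i)\;,\qquad
\sum{\mathbb E}\left[\left(Q\cdot(\xi_\alpha+\xi_{\alpha+1})\right)^2\right]=jk\,(4\sigma^2-d_i)\;.
\]
The part of $S$ proportional to $\tau_\alpha$ contributes only $O(t^2/k^2)$ at this order. Apart from it, the average of the quadratic term of $S$ is
\be
4ja\sigma^2+j\sum_i\left[w_i'\,(2\sigma^2-d_i)+\frac{kw_i''}2(4\sigma^2-d_i)\right]=2j\sigma^2\,\Gamma-2j\sum_id_iv_i\;.\label{S2}
\ee
Since $2j(\tau_i-d_i)=p_i^2/\Rt$, the sum of Eqs.~(\ref{S0}) and (\ref{S2}) is $jW+Y_j/\Rt$.

The difference $S_0-jW$ is $O(t/k)$ and independent of $a$. Expression (\ref{S2}) and its derivative with respect to $a$ are $O(jt)$. Linearizing in these quantities, we obtain
\[
{\mathbb E}[X]=-\partial_a\left[e^{-jW}(1-Y_j/\Rt)\right],
\]
again with the error (\ref{err}). Inserted in Eq.~(\ref{per}), this error gives at most $Cjt\int_t^\infty e^{-ajk}dk/k=O(\theta^2|\ln\theta|)$. As $1/(4t)=\Rt/(2j)$, Eq.~(\ref{short}) is proved.

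\subsection{Long loops}

For large $j$ the relevant wave numbers are small, and one round trip has a weight close to $\exp[-2bk-1/(\Rt k)]$. We therefore introduce
\be
G^0=\frac2\tau\int_0^tq(s)^2\,ds\;,\qquad U=\int_0^t\frac{2\,ds}{q(s)^2}\;,\qquad X^0=G^0e^{-bG^0-U}\;.
\ee
By the Feynman-Kac formula \cite{simon}, $\langle e^{-bG^0-U}\rangle$ is the trace of $e^{-tH}$ over even functions of $q$, with
\[
H=-\frac12\nabla^2+\frac{2b}{\tau}\,q^2+\frac2{q^2}\;.
\]
This is a planar oscillator of frequency $\mu/\tau$ with an added inverse-square potential. Even functions have angular momentum $2m$, and the added potential changes $(2m)^2$ into $4(m^2+1)$ in the radial equation. The eigenvalues of $\tau H$ are thus $\mu\,(2n+1+2\sqrt{m^2+1})$, with $n\ge0$ and $m\in{\mathbb Z}$. The index $\sqrt{m^2+1}$ is already known from the even gap plasmons of nearly touching spheres \cite{schnitzer}. We obtain
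\be
\langle e^{-bG^0-U}\rangle=Z^0(\theta)=\frac1{2\sinh\theta}\sum_{m=-\infty}^\infty e^{-2\theta\sqrt{m^2+1}}\;,\qquad
D_j^0\equiv\langle X^0\rangle=-\frac\theta2\,\frac{dZ^0}{d\theta}\;.\label{Z0}
\ee

Let $\ell=\ln(1/\mu)$. We write $\lesssim$ for an inequality that holds up to a constant times a fixed power of $\ell$. We now show that
\be
|D_j-D_j^0|\lesssim\mu^{2/7}\qquad{\rm for}\qquad\mu^{1/7}\le\theta\le\ell^2\;.\label{long}
\ee
The only delicate point is the singularity of the potential at the origin.

Call a path regular if $\sup|q(s)|\le\ell^4/\sqrt j$, and if $|q(s)-q(s')|\le\ell\sqrt\tau$ whenever $|s-s'|\le\tau$. The other paths contribute less than any power of $\mu$ to $D_j$ and $D_j^0$. To see this, write a path as the straight line from $q_1$ to $\pm q_1$ plus a Brownian bridge $B(s)$. Except with probability $O(je^{-c\ell^2})$, one has $\sup|B|\le\ell\sqrt t\le\ell^3/\sqrt j$, and the increments of $B$ over times up to $\tau$ are below $\ell\sqrt\tau/2$. For antiperiodic paths, the weight $e^{-2q_1^2/t}$ restricts $|q_1|$ to values below $\ell\sqrt t$, with the same accuracy. The increments of the straight line are then at most $2\ell\sqrt{\tau/j}$. For periodic paths, both $X$ and $X^0$ are bounded by $C\exp[-aj(|q_1|-\sup|B|)_+^2]$, which controls the integral over $q_1$.

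From now on we keep only regular paths. By Eq.~(\ref{marg}), their total weight is $\lesssim\theta^{-2}$.

Set $\rho=j^{1/3}\sqrt\tau$. This is much larger than $\ell\sqrt\tau$, because $j\ge\mu^{-6/7}$. Call the link $\alpha$ outer if $|q_\alpha|\ge\rho$. Let $\hat X$ be $X$ with the product of the $h_\alpha$ restricted to outer links. Likewise, let $\hat X^0$ be $X^0$ with the integral $U$ restricted to outer links. These truncated weights differ for three reasons.

(i) Within one round trip, $q(s)^2$ and the $k_\alpha$ differ from one another by $\lesssim\sqrt{\tau/j}$. Hence $G$ and $aG+\sum_\alpha2\lambda_\alpha k_\alpha$ both differ from $G^0$ by $\lesssim\sqrt t$.

(ii) The sum of $w_\alpha(k_\alpha)+2\tau_\alpha v_\alpha(k_\alpha)$ over outer links differs from the sum of $2\lambda_\alpha k_\alpha$ over all links by $\lesssim j^{-2}+t+j\rho^2$. This follows from Eq.~(\ref{elem}), and from $|k_\alpha|\le2\rho^2$ on the omitted links.

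(iii) On an outer link, $2\tau_\alpha/k_\alpha$ differs from $\int2\,ds/q^2$ by $\lesssim\tau^{3/2}/|q_\alpha|^3$. The error in Eq.~(\ref{hexp}) is $O(\tau^2/|q_\alpha|^4)$, and obeys the same bound.

Adding these errors and using Eq.~(\ref{marg}), we find
\be
\langle|\hat X-\hat X^0|\rangle\lesssim\frac{\sqrt t+j^{-2}+j\rho^2}{\theta^2}+\frac{j\tau^{3/2}}{t}\int_{|q|>\rho}\frac{d^2q}{|q|^3}
\lesssim\frac{\sqrt t+j^{-2}}{\theta^2}+j^{-1/3}\;.\label{trunc}
\ee

Next we remove the truncation. If a path avoids the disk $|q|\le2\rho$, then $X=\hat X$ and $X^0=\hat X^0$. In any case $0\le X\le\hat X$ and $0\le X^0\le\hat X^0$. Therefore
\be
|X-X^0|\le|\hat X-\hat X^0|+{\bf 1}_{\rm hit}\,\hat X^0\;,\label{split}
\ee
where ${\bf 1}_{\rm hit}$ selects the paths that meet the disk. A link containing a point outside the disk is outer, so that $\hat X^0\le\exp[-\int_{|q|>2\rho}2\,ds/q^2]$.

This bound is invariant under time reversal. At the cost of a factor of two, we may thus assume that the path first meets the disk at a time $s_*\le t/2$. The second half of the path integrates to a transition density, which is at most $1/(\pi t)$. The first half can then be treated as a free Brownian motion. Since $\frac12\nabla^2|q|^{-2}=2|q|^{-4}$, the process
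\[
|q(s)|^{-2}\exp\left[-\int_0^s\frac{2\,ds'}{q(s')^2}\right],
\]
started outside the disk and stopped at $s_*$, is a bounded martingale. The mean of ${\bf 1}_{s_*\le t/2}\exp[-\int_0^{s_*}2\,ds/q^2]$ is therefore at most $\min(1,4\rho^2/q_1^2)$. It follows that
\be
\langle{\bf 1}_{\rm hit}\hat X^0\rangle\le\frac2{\pi t}\int_{|q_1|\le\ell^4/\sqrt j}d^2q_1\,\min\left(1,\frac{4\rho^2}{q_1^2}\right)\lesssim\frac{\rho^2}t=j^{-1/3}\;.\label{hit}
\ee

For $\theta\ge\mu^{1/7}$, each of the quantities
\[
\frac{\sqrt t}{\theta^2}=\frac{\mu^{1/2}}{2\,\theta^{3/2}}\;,\qquad \frac1{j^2\theta^2}=\frac{\mu^2}{\theta^4}\;,\qquad j^{-1/3}=\left(\frac\mu\theta\right)^{1/3}
\]
is at most $\mu^{2/7}$. Equations (\ref{trunc})--(\ref{hit}) therefore prove Eq.~(\ref{long}). For $\theta>\ell^2$, Eqs.~(\ref{ZD}), (\ref{apriori}) and (\ref{Z0}) show that $D_j$ and $D_j^0$ are $O(e^{-c\theta})$, so these terms are negligible.

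\subsection{Matching the two regimes}

We need the behavior of $Z^0$ for small $\theta$. Poisson summation gives
\be
\sum_{m=-\infty}^\infty e^{-2\theta\sqrt{m^2+1}}=2K_1(2\theta)+4\theta\sum_{n\ge1}\frac{K_1\!\left(2\sqrt{\theta^2+\pi^2n^2}\right)}{\sqrt{\theta^2+\pi^2n^2}}\;.\label{poisson}
\ee
Using $2K_1(2\theta)=1/\theta+2\theta(\ln\theta+\gamma-1/2)+O(\theta^3\ln\theta)$, we obtain the differentiable expansion
\be
Z^0(\theta)=\frac1{2\theta^2}+\ln\theta+\gamma-4c_1+O(\theta^2\ln\theta)\;,\label{Z0exp}
\ee
with $c_1$ as in Eq.~(\ref{c1}). Hence $D_j^0=P_j^0+O(\theta^2\ln\theta)$, where
\be
P_j^0=\frac1{2\theta^2}-\frac12=-\frac1{2j}\int_0^\infty dk\;\partial_b\left[e^{-2jbk}\left(\Rt-\frac{j^2b}6-\frac jk\right)\right]_{b=1}.\label{Pj0}
\ee

Compare the integrands of Eqs.~(\ref{Pj}) and (\ref{Pj0}). We have $|e^{-jW}-e^{-2jbk}|\le Cjk^3e^{-2ajk}$, $|\Gamma-2b|\le Ck^2$ and $0\le V\le1$. Integration over $k$ then gives
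\be
|P_j-P_j^0|\le C\left(\Rt\,j^{-4}+j^{-2}\right).\label{PP}
\ee

Consider now the combination
\[
\Delta_j=D_j-D_j^0-(P_j-P_j^0)\;.
\]
For $\theta<\mu^{1/7}$ we group its terms as $(D_j-P_j)-(D_j^0-P_j^0)$, and find $\Delta_j=O(\theta^2\ln\theta)$. For $\theta\ge\mu^{1/7}$ we use Eqs.~(\ref{long}) and (\ref{PP}), together with the exponential decay beyond $\theta=\ell^2$. In this range $\Rt j^{-4}=O(\mu^{10/7})$. Altogether,
\be
\sum_{j\ge1}\frac{|\Delta_j|}{2j}\lesssim\mu^{2/7}\;.\label{sumerr}
\ee

Two explicit sums remain. For the first, put $D_j^0=1/(2\theta^2)+\chi(\theta)$, so that $\chi(0)=-1/2$. The function $[\chi(\theta)+e^{-\theta}/2]/\theta$ is integrable and of bounded variation on $(0,\infty)$. Its Riemann sum with step $\mu$ therefore differs from its integral by $O(\mu)$. By Eq.~(\ref{Z0}),
\[
\int_\delta^\infty\chi\,\frac{d\theta}\theta=\frac{Z^0(\delta)}2-\frac1{4\delta^2}\;,
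\]
and Eq.~(\ref{Z0exp}) then shows that the integral of $[\chi+e^{-\theta}/2]/\theta$ equals $-2c_1$. Since $\sum_je^{-j\mu}/j=-\ln\mu+O(\mu)$, we arrive at
\begin{align}
\sum_{j\ge1}\frac{D_j^0}{2j}&=\frac{\zeta(3)}{4\mu^2}+\frac{\ln\mu}4-c_1+O(\mu)\nonumber\\
&=-\partial_a\left[\frac{\zeta(3)\Rt}{8b}-\frac1{16}\ln^2\frac{2b}\Rt+c_1\ln\frac{2b}\Rt\right]+O(\mu)\;.\label{sum1}
\end{align}

The second sum can be taken under the integral sign, by the bounds that led to Eq.~(\ref{PP}). It involves only the series $\sum_jj^{-n}e^{-jW}$ with $n=0,1,2$, and their counterparts with $W=2bk$. The result is
\be
\sum_{j\ge1}\frac{P_j-P_j^0}{2j}=-\partial_a\left[\frac\Rt4\int_0^\infty dk\,\Li_2(e^{-W})-\frac{\zeta(3)\Rt}{8b}+\Psi\right].\label{sum2}
\ee
The two square brackets add up to $\Phi_{\rm as}$. Since $-\partial_a\Phi^{\rm TE}=\sum_jD_j/(2j)$, Eq.~(\ref{sumerr}) gives
\be
\left|a\,\partial_a(\Phi^{\rm TE}-\Phi_{\rm as})\right|\lesssim x^{1/7}\;.\label{p1}
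\ee
This implies Eq.~(\ref{bound}) for $p=1$.

\subsection{The force gradient and higher derivatives}

Take the separation of interest as the unit of length, and consider $E(a)=\partial_a(\Phi^{\rm TE}-\Phi_{\rm as})$ on the interval $1\le a\le2$. By Eq.~(\ref{p1}), its supremum norm satisfies $\|E\|\lesssim x^{1/7}$.

For every fixed $n$ we also have $\|E^{(n)}\|\le C/x$. For $\Phi^{\rm TE}$ this follows from Eqs.~(\ref{ZD}) and (\ref{apriori}). For $\Phi_{\rm as}$ it follows by differentiating Eqs.~(\ref{main}) and (\ref{Psi}). The Landau-Kolmogorov inequality on an interval states that, for $n\ge p$,
\[
\|E^{(p-1)}\|\le C\left(\|E\|+\|E\|^{1-(p-1)/n}\,\|E^{(n)}\|^{(p-1)/n}\right).
\]
For $n$ large enough, the right-hand side is $O(x^{1/8})$. This completes the proof of Eq.~(\ref{bound}).

\section{Deviations from the PFA}

As in Ref.~\cite{source}, we measure the deviations of the force $F$ and of its gradient $F'$ by
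\be
\beta=\frac\Rt a\left(\frac F{F_{\rm PFA}}-1\right),\qquad
\tilde\beta=\frac\Rt a\left(\frac{F'}{F'_{\rm PFA}}-1\right).
\ee
A subscript $n=0$ or $n>0$ indicates that the exact and the PFA values are both restricted to those Matsubara terms.

\subsection{Plasma model: grounded and isolated spheres}

Equations (\ref{TM}) and (\ref{main}) give, with errors $O(x^{1/8})$,
\begin{align}
\beta_{n=0}&=\frac1f\left\{\frac ab\left[\frac18\ln\frac{2b}\Rt-c_1\right]-a\,\partial_a\Psi+\frac1{48}-\frac{\iota}{4{\cal L}}\right\},\label{beta}\\
\tilde\beta_{n=0}&=\frac1{\tilde f}\left\{\frac{a^2}{b^2}\left[\frac18\ln\frac{2b}\Rt-c_1-\frac18\right]+a^2\partial_a^2\Psi+\frac1{48}-\frac{\iota}{4{\cal L}}+\frac{\iota}{8{\cal L}^2}\right\},\label{betat}
\end{align}
where
\be
f=\frac{\zeta(3)}8-\frac{a^2}2\int_0^\infty dk\,k\ln(1-e^{-W})\;,\qquad
\tilde f=\frac{\zeta(3)}4+a^3\int_0^\infty\frac{k^2\,dk}{e^W-1}\;.
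\ee
The two Drude models are recovered by keeping only the terms from $1/48$ onward in the braces, and dropping the integrals in $f$ and $\tilde f$.

For two spheres of the same metal the parameter $\eta=\lambda/b$ is always below $1/2$. For gold it is about $0.15$ at $a=100$ nm. We expand $W=2bk-2\lambda^3k^3/3+\dots$, $\Gamma=2b-6\lambda^3k^2+\dots$ and $V=(1-2u)\lambda(1-\lambda^2k^2+\dots)$. This gives
\begin{align}
\Psi&=\frac{(1-3u)\zeta(3)}{48}-\frac{(1-2u)\zeta(3)}8\,\eta-\frac{\zeta(3)-(2-3u)\zeta(5)}{48}\,\eta^3+O(\eta^4)\;,\nonumber\\
8f&=\zeta(3)+\frac{a^2}{b^2}\left[\zeta(3)+2\zeta(5)\eta^3+O(\eta^5)\right].\label{small}
\end{align}
With these expressions, Eq.~(\ref{beta}) can be evaluated by hand. Table~\ref{tab} compares the outcome with the values that Ref.~\cite{source} obtained numerically from the scattering formula. No parameter is fitted. The two agree within one unit in the last digit up to $x=0.18$, and within two units at $x=0.4$. This suggests that the true remainder is much smaller than our bound.

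\begin{table}[h]
\begin{tabular}{lcccccc}\hline
$a$ ($\mu$m) & 0.1 & 0.2 & 0.3 & 0.4 & 0.9 & 2\\ \hline\hline
Plasma, Eqs.~(\ref{beta}), (\ref{small})\;\; & \;$-1.82$\; & \;$-1.67$\; & \;$-1.55$\; & \;$-1.45$\; & \;$-1.17$\; & \;$-0.91$\;\\
Plasma, Ref.~\cite{source} & $-1.82$ & $-1.66$ & $-1.54$ & $-1.44$ & $-1.16$ & $-0.89$\\ \hline
PC, Eq.~(\ref{beta}) & $-1.99$ & $-1.72$ & $-1.57$ & $-1.47$ & $-1.18$ & $-0.91$\\
PC, Ref.~\cite{source} & $-1.98$ & $-1.72$ & $-1.57$ & $-1.46$ & $-1.17$ & $-0.89$\\ \hline
\end{tabular}
\caption{\label{tab} The coefficient $\beta_{n=0}$ for isolated spheres with $R_1=R_2=10\;\mu$m. The plasma rows are for $\hbar\omega_p=9$ eV. The reference values are quoted from Table V of Ref.~\cite{source}.}
\end{table}

Reference \cite{source} approximated the plasma value of $\beta_{n=0}$ by its PC value. Equation (\ref{beta}) shows why this works well in practice, and also that it is not asymptotically exact. The ratio of the coefficients of $\ln\Rt$ in the two models is $a\zeta(3)/(4bf)$, which differs from one only at second order in $\lambda/a$. However, $W\le2bk$ implies $8f\ge\zeta(3)(1+a^2/b^2)$. The ratio is thus at most $2ab/(a^2+b^2)<1$, and the difference between the two values of $\beta_{n=0}$ grows slowly but without bound as $\Rt\to\infty$.

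\subsection{Perfect conductors}

For $\lambda_i=0$, the function $\Phi^{\rm TE}$ depends only on $x$ and $u$. We can then integrate Eq.~(\ref{bound}) for $p=1$, and find
\be
\Phi^{\rm TE}=\frac{\zeta(3)}{8x}-\frac1{16}\ln^2(2x)+c_1\ln(2x)+c_0(u)+O(x^{1/8})\;.\label{PC}
\ee
We have not computed the constant $c_0(u)$, which does not affect the force. Neither logarithm depends on the ratio of the radii.

For $u=0$, the term $\ln^2x$ agrees with Ref.~\cite{bimonteHT}. In our normalization, the leading and next-to-leading saddle-point contributions of Ref.~\cite{henning} give $1/8+1/48=7/48$ in place of $c_1$. The exact coefficient is smaller, by about $1.6\times10^{-4}$. The difference comes from the terms with $n\ge1$ in Eq.~(\ref{poisson}). These describe paths that wind around the origin, which an expansion about constant paths does not include.

The coefficient $l/(l+1)$ also governs the universal thermal interaction of two dielectric spheres in a strongly screening electrolyte \cite{salt,universal}. Equation (\ref{PC}) therefore gives the small-distance expansion of that interaction too.

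\subsection{The full force at finite temperature}

Let $\Omega(a)$ be the fraction of the PFA force carried by the classical term. Then
\be
\beta=\Omega\,\beta_{n=0}+(1-\Omega)\,\beta_{n>0}\;,
\ee
and a similar relation holds for $\tilde\beta$. According to the DE, $\beta_{n>0}$ and $\tilde\beta_{n>0}$ tend to finite limits for large radii. For gold these follow from Tables I--IV of Ref.~\cite{source}. We take this input from the literature; our error bound concerns the classical term only. With it, the full plasma-model force at fixed $a$, $T$ and $u$ obeys
\be
F-F_{\rm PFA}=\frac{k_BT}{8\,(a+\lambda_1+\lambda_2)}\,\ln\frac{\Rt}{2\,(a+\lambda_1+\lambda_2)}+O(\Rt^{\,0})\;.\label{full}
\ee
In the Drude model, $F-F_{\rm PFA}$ stays bounded instead. The two prescriptions thus differ in how the deviation scales with the size of the spheres, whether or not these are grounded.

\section{Conclusions}

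We have derived the correction to the PFA for the classical TE Casimir force between two plasma-model spheres. It includes every term that survives for large radii, at any ratio of the radii and any ratio of plasma length to separation. Together with the known TM term, it replaces the numerical evaluation of the classical term in Ref.~\cite{source} by Eqs.~(\ref{beta}) and (\ref{betat}). The part of the correction that the DE cannot reach is described by an oscillator with an inverse-square potential, in which the materials enter only through the length $a+\lambda_1+\lambda_2$.

We have not tried to optimize the exponent in Eq.~(\ref{bound}) or to estimate the constant $C$. The accuracy of the formulas at experimental aspect ratios is therefore supported by Table~\ref{tab} rather than by the bound. Determining the true size of the next correction remains an open problem.

\begin{thebibliography}{99}

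\bibitem{garrett} J. L. Garrett, D. A. T. Somers, and J. N. Munday, Phys. Rev. Lett. {\bf 120}, 040401 (2018).

\bibitem{derjaguin} B. Derjaguin, Kolloid Z. {\bf 69}, 155 (1934).

\bibitem{sca1} A. Lambrecht, P. A. Maia Neto, and S. Reynaud, New J. Phys. {\bf 8}, 243 (2006).

\bibitem{sca2} T. Emig, N. Graham, R. L. Jaffe, and M. Kardar, Phys. Rev. Lett. {\bf 99}, 170403 (2007).

\bibitem{spreng} B. Spreng, M. Hartmann, V. Henning, P. A. Maia Neto, and G.-L. Ingold, Phys. Rev. A {\bf 97}, 062504 (2018).

\bibitem{fosco1} C. D. Fosco, F. C. Lombardo, and F. D. Mazzitelli, Phys. Rev. D {\bf 84}, 105031 (2011).

\bibitem{bimonte1} G. Bimonte, T. Emig, R. L. Jaffe, and M. Kardar, EPL {\bf 97}, 50001 (2012).

\bibitem{bimonte2} G. Bimonte, T. Emig, and M. Kardar, Appl. Phys. Lett. {\bf 100}, 074110 (2012).

\bibitem{fosco4} C. D. Fosco, F. C. Lombardo, and F. D. Mazzitelli, Phys. Rev. D {\bf 92}, 125007 (2015).

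\bibitem{hartmann} M. Hartmann, G.-L. Ingold, and P. A. Maia Neto, Phys. Rev. Lett. {\bf 119}, 043901 (2017).

\bibitem{source} G. Bimonte, arXiv:1804.07182 (2018).

\bibitem{schoger} T. Schoger and G.-L. Ingold, SciPost Phys. Core {\bf 4}, 011 (2021), arXiv:2009.14090.

\bibitem{bimonteemig} G. Bimonte and T. Emig, Phys. Rev. Lett. {\bf 109}, 160403 (2012).

\bibitem{foscogr} C. D. Fosco, F. C. Lombardo, and F. D. Mazzitelli, Phys. Rev. D {\bf 94}, 085024 (2016).

\bibitem{bimonteHT} G. Bimonte, Phys. Rev. D {\bf 95}, 065004 (2017).

\bibitem{henning} V. Henning, B. Spreng, P. A. Maia Neto, and G.-L. Ingold, Universe {\bf 7}, 129 (2021), arXiv:2103.13927.

\bibitem{foscozero} C. D. Fosco and F. D. Mazzitelli, arXiv:2611.19953 (2026).

\bibitem{teo} L. P. Teo, Phys. Rev. D {\bf 88}, 045019 (2013), arXiv:1303.5176.

\bibitem{universal} T. Schoger, B. Spreng, G.-L. Ingold, A. Lambrecht, P. A. Maia Neto, and S. Reynaud, arXiv:2205.10812 (2022).

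\bibitem{simon} B. Simon, {\it Functional Integration and Quantum Physics} (Academic, New York, 1979).

\bibitem{schnitzer} O. Schnitzer, arXiv:1807.01636 (2018), and references therein.

\bibitem{salt} T. Schoger, B. Spreng, G.-L. Ingold, P. A. Maia Neto, and S. Reynaud, Phys. Rev. Lett. {\bf 128}, 230602 (2022).

\end{thebibliography}

\end{document}
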